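\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setenumerate{label=(\arabic*)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\set}[1]{\left\{#1\right\}}


\begin{document}
\title[The strong chord conjecture from the first capacity]{The strong Arnol'd chord conjecture in $\R^{4}$ from the first Gutt--Hutchings capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Cant's theorem that a Legendrian in the boundary of a uniformly convex domain in $\R^{4}$ has a Reeb chord shorter than every closed Reeb orbit. We show that, if a four-dimensional Liouville domain is enlarged near one point of a Legendrian knot, then the first Gutt--Hutchings capacity of the larger domain strictly exceeds the length of some chord. Only the formal properties of this one capacity are used.
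\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Let $(\Omega,\lambda)$ be a Liouville domain and let $R$ be the Reeb vector field of $\lambda|_{\partial\Omega}$. A \emph{Reeb chord} of a closed Legendrian $L\subset\partial\Omega$ is a trajectory of $R$ which starts on $L$ and is again on $L$ after a positive time, called its length. The strong form of Arnol'd's conjecture \cite{Arn86} asks for a chord whose two ends differ. Any chord shorter than $\sys(\Omega)$, the least period of a closed Reeb orbit, has this property.

Our domains in $\R^{4}$ are compact with smooth boundary, and $\lambda$ is any Liouville form for the standard symplectic structure, such as the radial one. \emph{Uniformly convex} means that the second fundamental form of the boundary is positive definite. The purpose of this note is to give a simpler proof of:

\begin{theorem}[{Cant \cite[Theorem 1]{Can26}}]\label{theorem:main}
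  Let $\Omega\subset\R^{4}$ be uniformly convex. Each closed Legendrian $L\subset\partial\Omega$ has a Reeb chord of length strictly less than $\sys(\Omega)$, and hence a Reeb chord with two different ends.
\end{theorem}

The existence of some chord is due to Mohnke \cite{Moh01}. For convex domains, a chord of length \emph{at most} $\sys(\Omega)$ is also known to exist; see \cite{Zho22} and \cite[\S1]{Kan26}. The difficulty is the strict inequality. Kang \cite{Kan26} obtained it in all dimensions under a Morse--Bott hypothesis on the shortest orbits, and Kang--Zhang \cite{KZ24} proved the strong conjecture near dynamically convex toric domains in $\R^{4}$.

The proof in \cite{Can26} has two halves. One embeds $\Omega$ into an ellipsoid with the same systole, by means of global surfaces of section \cite{AEK24,Edt24}. The other bounds chord lengths by the growth rate of the Gutt--Hutchings capacities $c_{k}$, by means of an $S^{1}$-equivariant K\"unneth argument; related bounds appear in \cite{FL26}. We need neither half. We work with $c_{1}$ alone, and prove:

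\begin{theorem}\label{theorem:enlarge}
  Let $\Omega\subset\Omega'$ be four-dimensional Liouville domains with the same Liouville form $\lambda$, and suppose $c_{1}(\Omega')<\infty$. If a Legendrian knot $L\subset\partial\Omega$ meets the interior of $\Omega'$, then $L$ has a Reeb chord in $\partial\Omega$ of length strictly less than $c_{1}(\Omega')$.
\end{theorem}

To apply this, we recall the value of $c_{1}$ on convex domains.

\begin{proposition}[{\cite{AK22,Iri22}; see \cite[Theorem 1.12]{GHR22}}]\label{prop:convex}
  A convex domain $\Omega\subset\R^{4}$ satisfies $c_{1}(\Omega)=\sys(\Omega)$.\hfill$\square$
\end{proposition}

Neither side depends on the choice of $\lambda$; for $c_{1}$ this follows from Proposition \ref{prop:GH}\ref{GH:mono} below.

\begin{proof}[Proof of Theorem \ref{theorem:main}, given Theorem \ref{theorem:enlarge}]
  We may assume $L$ is connected. Extend $\lambda$ to a primitive of the symplectic form on $\R^{4}$, and fix a closed orbit $\gamma$ of period $\sys(\Omega)$. Since $L$ is tangent to the contact structure and $\gamma$ is transverse to it, some point of $L$ is not on $\gamma$. Push $\partial\Omega$ outwards at this point by a $C^{2}$-small bump supported away from $\gamma$. The resulting $\Omega'\supset\Omega$ is a Liouville domain, and it is convex because $\Omega$ is uniformly convex. As $\gamma$ is still a Reeb orbit of $\partial\Omega'$, Theorem \ref{theorem:enlarge} gives a chord of length less than
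  \begin{equation*}
    c_{1}(\Omega')=\sys(\Omega')\le\sys(\Omega).\qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  This proof applies to any convex $\Omega$ whose second fundamental form is positive definite at \emph{one} point of $L$. Indeed, it is then positive definite along an arc of $L$, and we put the bump at a point of that arc off $\gamma$. The polydisk example in \cite[\S1]{Can26} shows that convexity alone is not enough. On the other hand, we do not recover the explicit bound on the chord length in \cite{Can26}, nor the higher-dimensional results of that paper.
\end{remark}

\subsection{Outline of proof}
\label{sec:outline}

It remains to prove Theorem \ref{theorem:enlarge}. Besides Proposition \ref{prop:convex}, which will be applied again to a round ball, we quote two standard results.

\begin{proposition}[{\cite[Theorem 1.24]{GH18}}]\label{prop:GH}
  For Liouville domains of a fixed dimension:
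  \begin{enumerate}
  \item\label{GH:conf} $c_{1}(X,t\lambda)=t\,c_{1}(X,\lambda)$ for $t>0$;
  \item\label{GH:mono} $c_{1}(X,\lambda)\le c_{1}(X',\lambda')$ if there is a symplectic embedding $\Psi:X\to X'$ such that $\Psi^{*}\lambda'-\lambda$ is exact on $\partial X$;
  \item\label{GH:spec} if $c_{1}(X,\lambda)$ is finite, then it is the period of a closed Reeb orbit of $\partial X$ (possibly multiply covered) which is contractible in $X$.\hfill$\square$
  \end{enumerate}
\end{proposition}

\begin{proposition}[{Coisotropic neighbourhood theorem \cite{Got82}}]\label{prop:gotay}
  Let $j_{0},j_{1}$ embed the same manifold as hypersurfaces in symplectic manifolds $(W_{0},\omega_{0})$ and $(W_{1},\omega_{1})$. If $j_{0}^{*}\omega_{0}=j_{1}^{*}\omega_{1}$, then $j_{1}\circ j_{0}^{-1}$ extends to a symplectomorphism between open neighbourhoods of the hypersurfaces.\hfill$\square$
\end{proposition}

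The new ingredient is a statement about the model space $T^{*}S^{1}\times\C$, where $S^{1}=\R/\Z$. We use coordinates $(q,p,z)$, with $z=x+iy$, and set:
\begin{equation*}
  I=\pi|z|^{2},\qquad\theta=\frac{\arg z}{2\pi}\in\R/\Z,\qquad\lambda_{0}=p\,dq+I\,d\theta.
\end{equation*}
Thus $d\lambda_{0}=dp\wedge dq+dx\wedge dy$. Let $Q=\set{|x|<\frac12,\ |y|<\frac12}$ be the open square of area $1$.

\begin{proposition}\label{prop:model}
  Let $U\subset T^{*}S^{1}\times\C$ be an open set containing $S^{1}\times\set{0}\times Q$ and a point $(q_{0},0,\frac12)$. Then $U$ contains a Liouville domain $(X,\lambda_{0})$ which deformation retracts onto the circle $\set{p=0,\ z=0}$ and has $c_{1}(X)>1$.
\end{proposition}

A Legendrian with no chord shorter than $1$ sweeps out a copy of $S^{1}\times Q$ under the Reeb and Liouville flows, and the enlargement of $\Omega$ supplies the extra point. The difficulty in Proposition \ref{prop:model} is that $U$ can be arbitrarily thin in the $p$ direction. We choose $X$ so that stretching it in this direction does not move the relevant periods, and so that after enough stretching it contains a ball of capacity greater than $1$.

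The sweeping construction is Mohnke's \cite{Moh01}. Its combination with Viterbo restriction is due to Zhou \cite{Zho22} and, in the form closest to ours, to Bro\'ci\'c--Cant \cite{BC26}, who embed $D_{\epsilon}T^{*}L\times D(a)$ exactly into $\Omega$. They note in \cite[\S1.5.5]{BC26} that their bound never falls below the systole; the extra point is what overcomes this. Confining a continuously varying action to a null set is a standard device for spectral invariants (see, e.g., \cite{Vit92}), and comparing such an invariant before and after a local enlargement is familiar from Irie's closing lemma \cite{Iri15}.

\subsection{Further questions}
\label{sec:questions}

The dimension of $L$ matters only in Proposition \ref{prop:model}. A positive answer to the following would therefore extend Theorem \ref{theorem:main} to $\R^{2n}$ for all $n\ge2$.

\begin{question}
  Does Proposition \ref{prop:model} hold with $S^{1}$ replaced by an arbitrary closed connected manifold?
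\end{question}

\section{Proofs}
\label{sec:proofs}

We deduce Theorem \ref{theorem:enlarge} from Proposition \ref{prop:model} in \S\ref{sec:proof-enlarge}, and prove the proposition in \S\ref{sec:proof-model}.

\subsection{Proof of Theorem \ref{theorem:enlarge}}
\label{sec:proof-enlarge}

Rescale $\lambda$ so that $c_{1}(\Omega')=1$, and suppose that $L$ has no chord of length less than $1$. Parametrize $L$ by $\ell:S^{1}\to\partial\Omega$, and pick $q_{0}$ with $\ell(q_{0})$ in the interior of $\Omega'$. Write $R_{t}$ for the Reeb flow of $\partial\Omega$ and $Z_{s}$ for the Liouville flow on the completion $W$ of $\Omega'$.

The map $(q,y)\mapsto R_{y}(\ell(q))$ is an immersion of $S^{1}\times[-\frac12,\frac12]$ into $\partial\Omega$. A point with $|y|<\frac12$ cannot have the same image as another point, since this would give a chord shorter than $1$. By compactness, the restriction to $|y|<\frac12$ is an embedding. The Liouville flow embeds $\R\times\partial\Omega$ in $W$, so with $\Sigma=\set{x>-\frac12,\ |y|<\frac12}$ we obtain an embedded hypersurface:
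\begin{equation*}
  j:S^{1}\times\Sigma\to W,\qquad j(q,x+iy)=Z_{\log(x+1/2)}\big(R_{y}(\ell(q))\big).
\end{equation*}
Since $L$ is Legendrian, $j^{*}\lambda=(x+\frac12)\,dy$, and so $j^{*}d\lambda=dx\wedge dy$. By Proposition \ref{prop:gotay}, $j$ extends to a symplectic embedding $\Psi$ of an open neighbourhood of $S^{1}\times\set{0}\times\Sigma$ in $T^{*}S^{1}\times\C$.

Let $U$ be the preimage under $\Psi$ of the interior of $\Omega'$. Now $\Psi$ maps $S^{1}\times\set{0}\times Q$ into the interior of $\Omega$, and $\Psi(q_{0},0,\frac12)=\ell(q_{0})$. So Proposition \ref{prop:model} provides $X\subset U$ with $c_{1}(X)>1$. The closed form $\Psi^{*}\lambda-\lambda_{0}$ restricts to zero on the circle $\set{p=0,\ z=0}$, and is therefore exact on $X$. Proposition \ref{prop:GH}\ref{GH:mono} gives $1<c_{1}(X)\le c_{1}(\Omega')=1$, which is absurd.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:model}}
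\label{sec:proof-model}

\subsubsection{Choices}

Write $Q=\set{I<\rho(\theta)}$. The function $\rho$ is continuous, $\int\rho\,d\theta=1$, and $\rho\ge\rho(0)=\frac{\pi}{4}>\frac23$. We make four choices, in order.

First, $U$ contains the compact sets $S^{1}\times\set{0}\times\set{I\le\frac23}$ and $\set{q_{0}}\times\set{0}\times[0,\frac12]$. So there are $w>0$, an open arc $V\ni q_{0}$, and an open neighbourhood $N$ of the segment $[0,\frac12]\subset\C$, such that:
\begin{equation}\label{eq:wide}
  S^{1}\times[-4w,4w]\times\set{I\le\tfrac23}\subset U,\qquad V\times[-4w,4w]\times N\subset U.
\end{equation}
Fix a smooth $f:S^{1}\to[0,1]$, supported in $V$ and equal to $1$ on an arc $V_{0}$.

Second, take $h$ slightly larger than $\frac{\pi}{4}$, and then a short closed arc $A\subset\R/\Z$ around $0$, so that:
\begin{equation}\label{eq:arc}
  \set{\theta\in A,\ I\le h}\subset N,\qquad\rho<h\text{ on }A,\qquad 2h\,|A|\max|f'|\le w.
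\end{equation}

Third, the function equal to $h$ on $A$ and to $\rho$ elsewhere has integral greater than $1$. Approximating it from below, we find smooth functions $a,b\ge0$ of $\theta$, with $a$ supported in $A$ and $b$ supported in the complement of $A$, such that:
\begin{equation}\label{eq:ab}
  \tfrac23+a\le h,\qquad\tfrac23+b<\rho,\qquad\int(\tfrac23+a+b)\,d\theta>1.
\end{equation}

Fourth, $\set{I\le\frac23+b(\theta)}$ is a compact subset of $Q$, so for some $\epsilon\in(0,w]$:
\begin{equation}\label{eq:thin}
  S^{1}\times[-2\epsilon,2\epsilon]\times\set{I\le\tfrac23+b(\theta)}\subset U.
\end{equation}

\subsubsection{A family of Liouville domains}

Let $\chi$ be a smooth even function with $\chi=1$ on $[0,1]$, $\chi'<0$ on $(1,2)$, and $\chi=0$ on $[2,\infty)$. Define:
\begin{equation*}
  F(\theta,q,p)=\chi\Big(\frac{p}{2w}\Big)-\frac13+\chi\Big(\frac{p}{w}\Big)f(q)\,a(\theta)+\chi\Big(\frac{p}{\epsilon}\Big)b(\theta).
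\end{equation*}
For $M\ge1$, put $F_{M}(\theta,q,p)=F(\theta,q,p/M)$ and $X_{M}=\set{I\le F_{M}}$. The following can be read off from the formula:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $F_{M}$ is even in $p$ and non-increasing in $|p|$.
\item\label{F2} $F_{M}\ge\frac23$ for $|p|\le2Mw$. For $|p|\ge2Mw$, it depends only on $p$, and its zeros are two simple zeros $\pm p_{*}$, with $2Mw<p_{*}<4Mw$.
\item\label{F3} $\partial_{q}F_{M}=\chi(p/(Mw))\,f'(q)\,a(\theta)$.
\item\label{F4} $\partial_{p}F_{M}=0$ if $\theta\in A$ and $|p|\le Mw$.
\end{enumerate}
By \ref{F2}, the inequality defining $X_{M}$ makes sense at $z=0$, and $X_{M}$ is compact with smooth boundary. The derivative of $I-F_{M}$ along the Liouville field $p\,\partial_{p}+I\,\partial_{I}$ equals $F_{M}-p\,\partial_{p}F_{M}$ on $\partial X_{M}$, and this is positive by \ref{F1} and \ref{F2}. Hence $(X_{M},\lambda_{0})$ is a Liouville domain. By \ref{F1}, the maps
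\begin{equation*}
  \sigma_{t}(q,p,z)=(q,tp,\sqrt{t}\,z),\qquad0\le t\le1,
\end{equation*}
deformation retract $X_{M}$ onto the circle $\set{p=0,\ z=0}$.

We claim that $X_{1}\subset U$. Consider a point of $X_{1}$; it has $|p|<4w$. If $I\le\frac23$, it lies in $U$ by \eqref{eq:wide}. Otherwise one of the last two terms of $F$ is non-zero. If it is the term containing $a$, then $q\in V$, $\theta\in A$ and $I\le h$, so \eqref{eq:wide} and \eqref{eq:arc} apply. If it is the term containing $b$, then $|p|\le2\epsilon$ and $I\le\frac23+b(\theta)$, so \eqref{eq:thin} applies.

We will take $X=X_{1}$. The other domains $X_{M}$ need not lie in $U$; they serve only to estimate $c_{1}(X_{1})$.

\subsubsection{Contractible Reeb orbits}

Let $\bar F(q,p)=\int F(\theta,q,p)\,d\theta$, and let $\mathcal{S}$ be the set of positive integer multiples of critical values of $\bar F$. It does not depend on $M$, and it has measure zero by Sard's theorem.

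\begin{lemma}\label{lemma:orbits}
  For every $M\ge1$, a closed Reeb orbit of $\partial X_{M}$ which is contractible in $X_{M}$ has period in $\mathcal{S}\cup[\frac43,\infty)$.
\end{lemma}
\begin{proof}
  The set $\partial X_{M}\cap\set{z=0}$ consists of the circles $p=\pm p_{*}$, which are non-contractible Reeb orbits. The rest of $\partial X_{M}$ has coordinates $(\theta,q,p)$, with $F_{M}>0$, in which the contact form is $p\,dq+F_{M}\,d\theta$. So any other closed orbit, parametrized by $\theta$, is a $k$-periodic solution, for some integer $k\ge1$, of:
  \begin{equation*}
    \dot q=-\partial_{p}F_{M},\qquad\dot p=\partial_{q}F_{M}.
  \end{equation*}
  Its Reeb period is:
  \begin{equation}\label{eq:period}
    T=\int_{0}^{k}(F_{M}-p\,\partial_{p}F_{M})\,d\theta\ge\int_{0}^{k}F_{M}\,d\theta.
  \end{equation}

  Suppose first that $q$ is constant. By \ref{F3}, $\dot p$ does not change sign, so $p$ is constant too. Then both partial derivatives of $F_{M}$ vanish at $(\theta,q,p)$ for every $\theta$. Thus $(q,p/M)$ is a critical point of $\bar F$, and $T=k\bar F(q,p/M)\in\mathcal{S}$.

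  Suppose now that $q$ is not constant. Since the orbit is contractible, $\dot q$ takes both signs. By \ref{F1}, $p$ has the sign of $\dot q$ wherever $\dot q\ne0$. Hence $p(\theta_{0})=0$ for some $\theta_{0}$, and \ref{F3}, \eqref{eq:arc} and \eqref{eq:ab} give:
  \begin{equation*}
    |p(\theta)|\le2\max|f'|\int a\,d\theta\le w\le Mw\qquad\text{for }\theta_{0}\le\theta\le\theta_{0}+2.
  \end{equation*}
  If $k=1$, this bound holds along the whole orbit, so $\dot q=0$ on $A$ by \ref{F4}. On the complementary arc $p$ is constant by \ref{F3}, so $\dot q$ cannot take both signs. Therefore $k\ge2$. Since $F_{M}\ge\frac23$ along the orbit on $[\theta_{0},\theta_{0}+2]$, we conclude from \eqref{eq:period} that $T\ge\frac43$.
\end{proof}

\subsubsection{Stretching}

Suppose, for a contradiction, that $c_{1}(X_{1})\le1$. For $M\le M'$ and $t=M/M'$, we have $\sigma_{t}(X_{M'})\subset X_{M}\subset X_{M'}$ and $\sigma_{t}^{*}\lambda_{0}=t\lambda_{0}$. Parts \ref{GH:conf} and \ref{GH:mono} of Proposition \ref{prop:GH} give:
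\begin{equation*}
  c_{1}(X_{M})\le c_{1}(X_{M'})\le\frac{M'}{M}\,c_{1}(X_{M}).
\end{equation*}
Thus $c_{1}(X_{M})$ is a finite and continuous function of $M\ge1$.

Next, $X_{M}$ contains the product:
\begin{equation*}
  \big(V_{0}\times[-M\epsilon,M\epsilon]\big)\times\set{I\le\tfrac23+a(\theta)+b(\theta)}.
\end{equation*}
The second factor is a disk of area greater than $1$, by \eqref{eq:ab}. The first is a rectangle, whose area is greater than $1$ when $M$ is large. For such $M$ there is $s>1$ so that the round disk $D(s)$ of area $s$ embeds symplectically in both factors. The ball $B^{4}(s)\subset D(s)\times D(s)$, whose systole is $s$, then embeds in $X_{M}$. Hence $c_{1}(X_{M})\ge s$, by Propositions \ref{prop:convex} and \ref{prop:GH}\ref{GH:mono}.

By the intermediate value theorem, $c_{1}(X_{M})$ takes every value between $1$ and $\min\set{s,\frac43}$ as $M$ varies. By Proposition \ref{prop:GH}\ref{GH:spec} and Lemma \ref{lemma:orbits}, its values below $\frac43$ all lie in the null set $\mathcal{S}$. This contradiction shows that $c_{1}(X_{1})>1$, which proves Proposition \ref{prop:model}, and with it Theorems \ref{theorem:enlarge} and \ref{theorem:main}.\hfill$\square$

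\end{document}
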